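\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ho}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Dt}{\widetilde{D}}

\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\begin{document}

\title[Stein surfaces and intermediate Kato surfaces]
{Stein surfaces attached to intermediate Kato surfaces:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battisti proved that the universal covering of an intermediate Kato
surface becomes a Stein manifold once its rational curves are removed.
We give a short proof of this theorem, in which the required Runge
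approximation follows directly from the binomial series. We also recover
his criterion for the tangent bundle of this manifold to be trivial.

\smallskip
\noindent\textsc{R\'esum\'e.}
Battisti a montr\'e que le rev\^etement universel d'une surface de Kato
interm\'ediaire, priv\'e de ses courbes rationnelles, est de Stein. Nous
en donnons une preuve courte, o\`u l'approximation de Runge d\'ecoule de
la s\'erie du bin\^ome, et nous retrouvons son crit\`ere de trivialit\'e
du fibr\'e tangent.
\end{abstract}

\maketitle

\section{Introduction}

Kato surfaces are the minimal compact complex surfaces with $b_2>0$ that
contain a global spherical shell \cite{Kato}. They belong to Kodaira's
class VII. According to the configuration of their curves, they are called
Enoki, Inoue--Hirzebruch or intermediate surfaces.

Let $S$ be an intermediate surface, $D$ the union of its rational curves,
and $\Dt$ the inverse image of $D$ in the universal covering $\St$.
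Battisti \cite{Battisti} showed that $\St\setminus\Dt$ is Stein; his proof
is the only one we know of. He writes this manifold as an increasing union
of Stein open sets, each embedded in the next by a polynomial map $\varphi$
in Favre's normal form. The difficulty is to show that consecutive open
sets form a Runge pair. For this he estimates the distances between the
sheets of $\varphi$, determines the holomorphically convex hulls of certain
disconnected compact sets, applies the Oka--Weil theorem, and averages over
the covering group of $\varphi$.

We keep Battisti's reduction to a Runge pair and replace all of the second
part. The idea is that the closed algebra generated by the two components
of $\varphi$ and the inverse of the second one contains the coordinate
functions: the monomials of $\varphi$ can be extracted one at a time with
the binomial series. No hull, covering group or Oka--Weil theorem enters
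this argument. Apart from the standard description of $S$ by a germ in
normal form, the only result quoted in the proof is Stein's theorem on
increasing unions, and both are also used in \cite{Battisti}.

The proof ends with Section~\ref{runge}. The remaining sections, which it
does not use, give short proofs of the extension to higher dimensions and
of the criterion for a trivial tangent bundle found in \cite{Battisti}.

\section{Preliminaries}

We recall Kato's construction; see \cite{Kato}, \cite{Dloussky} or
\cite[\S2]{OT}. Let $B$ be the unit ball of $\C^2$ and $\pi:B^\pi\to B$ a
finite composition of blow-ups above $0$. Let $\sigma$ be a holomorphic
embedding of a neighbourhood of $\overline B$ in $B^\pi$, with
$\sigma(0)\in\pi^{-1}(0)$. The shell $A=\overline{B^\pi}\setminus\sigma(B)$
has an outer and an inner boundary sphere, and gluing the first to the
second by $\sigma\circ\pi$ gives a compact surface $S$. Every Kato surface
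arises in this way. When $S$ is intermediate, all its compact curves are
rational, and we denote their union by $D$.

The universal covering $\St$ is a chain of copies $A_i$ of $A$, $i\in\Z$,
the outer boundary of $A_{i+1}$ being glued to the inner boundary of $A_i$.
Its covering group is generated by the shift $G$, which maps $A_i$ to
$A_{i+1}$. The map $f=\pi\circ\sigma$ fixes $0$ and sends $\overline B$
into $B$. By the Schwarz lemma, its iterates $f^n$ tend to $0$ uniformly on
$\overline B$.

Let $W$ be the interior of $\bigcup_{i\geqslant0}A_i$. The maps
$f^i\circ\pi$ on the $A_i$ agree under the gluings, so they define a
holomorphic map $p:W\to B$ with $p\circ G=f\circ p$. This is Dloussky's
collapsing map \cite{Dloussky}. We include the proof of its basic property.

\begin{Lem}\label{collapse}
The map $p$ is biholomorphic from $W\setminus p^{-1}(0)$ onto
$B\setminus\{0\}$.
\end{Lem}

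\begin{proof}
Fill in the inner boundary of $W\cap(A_0\cup\dots\cup A_{n-1})$ with a copy
of $\overline B$, using $\sigma$. Call the result $Y_n$, and define
$q_n:Y_n\to B$ to be $p$ on the shells and $f^n$ on the ball. Then
$(Y_1,q_1)=(B^\pi,\pi)$, and $Y_{n+1}$ is obtained from $Y_n$ by blowing up
above the centre of the ball. Hence $q_n$ is a composition of blow-ups
above $0$. Over $B\setminus f^n(\overline B)$ the maps $p$ and $q_n$
coincide, and these open sets exhaust $B\setminus\{0\}$.
\end{proof}

\section{The manifold $\St\setminus\Dt$ is Stein}

The Enoki and Inoue--Hirzebruch cases were settled before
\cite{Battisti}: the manifold is $\C^*\times\C$ in the first, and a Stein
Reinhardt domain in the second \cite{Zaffran}. From now on $S$ is
intermediate, and $X=\St\setminus\Dt$.

By Favre's classification (\cite{Favre}; see \cite[\S4]{OT}), one can
choose $\pi$, $\sigma$ and holomorphic coordinates $(z,\zeta)$ centred at
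$0$ so that $f$ is given near $0$ by
\begin{equation}\label{normal}
\varphi(z,\zeta)=\bigl(\psi(z,\zeta),\zeta^k\bigr),\qquad
\psi(z,\zeta)=\lambda\zeta^sz+P(\zeta).
\end{equation}
Here $\lambda\in\C^*$, $k\geqslant2$ and $s\geqslant1$ are integers, and
$P(\zeta)=\sum_{m\geqslant1}c_m\zeta^m$ is a polynomial such that
\begin{equation}\label{gcd}
\gcd\bigl(\{k\}\cup M\bigr)=1,\qquad\text{where }
M=\{m\leqslant s\mid c_m\neq0\}.
\end{equation}
(Favre's form has further normalisations, which we do not need. The only
exponent larger than $s$ that it allows is $sk/(k-1)$. When this is an
integer it is a multiple of $k$, so it does not affect the gcd.)

\begin{The}[Battisti]\label{main}
For every intermediate Kato surface $S$, the manifold
$X=\St\setminus\Dt$ is Stein.
\end{The}

In Section~\ref{reduction} we reduce the theorem to an approximation
property of $\varphi$, which we prove in Section~\ref{runge}.

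\subsection{Reduction to a local problem}\label{reduction}

As in \cite[\S3.1]{Battisti}, we rely on the following classical result
(\cite{Stein}; \cite[Theorem 10, p.~215]{GR}). Spaces of holomorphic
functions carry the topology of locally uniform convergence.

\begin{The}[Stein]\label{union}
Let a complex manifold be the union of an increasing sequence of Stein
open subsets $X_n$. If every pair $(X_{n+1},X_n)$ is Runge, that is, if the
restriction $\Ho(X_{n+1})\to\Ho(X_n)$ has dense image, then the manifold is
Stein.
\end{The}

For $r>0$ put
\[
V=\{|z|<r,\ |\zeta|<r^2\},\qquad U=V\setminus\{\zeta=0\}.
\]
The domain $U$ is the product of a disc and a punctured disc, so it is
Stein. Both components of $\varphi$ are divisible by $\zeta$, and
$k\geqslant2$. For small $r$ we may therefore regard $V$ as a neighbourhood
of $0$ in $B$ on which $f=\varphi$, with $\varphi(V)\subset V$ and
$\varphi(U)\subset U$.

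\begin{Lem}\label{charts}
For small $r$, the manifold $X$ is the union of an increasing sequence of
open sets $X_n$, $n\geqslant0$, with biholomorphisms $\chi_n:X_n\to U$ such
that $\chi_{n+1}=\varphi\circ\chi_n$ on $X_n$.
\end{Lem}

\begin{proof}
Put $W_n=G^{-n}(p^{-1}(V))$ and $\chi_n=p\circ G^n:W_n\to V$. Then
$W_n\subset W_{n+1}$, and $\chi_{n+1}=\varphi\circ\chi_n$ on $W_n$. The
$W_n$ cover $\St$, because every point is sent into $W$ by a power of $G$
and $f^n\to0$.

Let $\zeta_n=\zeta\circ\chi_n$. Since $\zeta_{n+1}=\zeta_n^k$ on $W_n$, the
zero sets of the $\zeta_n$ glue to a closed curve $Z\subset\St$. This curve
is $G$-invariant, since $\zeta_{n+1}=\zeta_n\circ G$. Its image in $S$ is
thus a compact curve, so $Z\subset\Dt$. Conversely, the normalisations of
the components of $D$ are simply connected and lift to $\St$, so $\Dt$ is a
union of compact irreducible curves. Each of them lies in some $W_n$, and
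$\chi_n$ is constant on it by the maximum principle. By
Lemma~\ref{collapse} the constant is $0$. Hence $Z=\Dt$.

It follows that $X_n:=W_n\setminus\Dt$ equals $\chi_n^{-1}(U)$, and
$\chi_n:X_n\to U$ is biholomorphic by Lemma~\ref{collapse}.
\end{proof}

\subsection{The pair $(U,\varphi(U))$ is Runge}\label{runge}

\begin{Prop}\label{dense}
For small $r$, the algebra $\C[\psi,\zeta^k,\zeta^{-k}]$ is dense in
$\Ho(U)$.
\end{Prop}

\begin{proof}
Every $m\in M$ satisfies $m\leqslant s$, so we can write
\begin{equation}\label{tail}
\psi-\sum_{i<m}c_i\zeta^i=c_m\zeta^m u_m ,
\end{equation}
where $u_m$ is a polynomial in $(z,\zeta)$ with $u_m(0,0)=1$. Take $r$ so
small that $|u_m^k-1|<1$ on $V$ for all $m$ in the finite set $M$. Then
\begin{equation}\label{binomial}
\frac1{u_m}=\sum_{j\geqslant0}\binom{-1/k}{j}\,(u_m^k-1)^j
\end{equation}
locally uniformly on $V$. Indeed, the series converges to a $k$-th root of
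$u_m^{-k}$ that equals $1$ at the origin, and $V$ is connected.

Let $\A$ be the closure of $\C[\psi,\zeta^k,\zeta^{-k}]$ in $\Ho(U)$; it is
an algebra. We show by induction on $m\in M$ that $\zeta^m\in\A$. If this
holds for the elements of $M$ smaller than $m$, then $\zeta^mu_m\in\A$ by
\eqref{tail}. Hence
\[
u_m^k=(\zeta^mu_m)^k\,(\zeta^{-k})^m\in\A .
\]
Now \eqref{binomial} gives $u_m^{-1}\in\A$, and so
$\zeta^m=(\zeta^mu_m)\,u_m^{-1}\in\A$.

The set of integers $m$ with $\zeta^m\in\A$ is closed under addition and
contains $k\Z$, so it is a subgroup of $\Z$. It contains $M$, hence equals
$\Z$ by \eqref{gcd}. Thus $\A$ contains $\zeta^{\pm1}$, and therefore also
$z=\lambda^{-1}\zeta^{-s}(\psi-P(\zeta))$. Finally,
$\C[z,\zeta,\zeta^{-1}]$ is dense in $\Ho(U)$, by Laurent expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $r$ small enough for Lemma~\ref{charts} and
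Proposition~\ref{dense}. Each $X_n\cong U$ is Stein. In the charts $\chi_n$
and $\chi_{n+1}$, the restriction $\Ho(X_{n+1})\to\Ho(X_n)$ is the map
$h\mapsto h\circ\varphi$ from $\Ho(U)$ to itself. It sends $z$ to $\psi$
and $\zeta^{\pm1}$ to $\zeta^{\pm k}$, so its image is dense by
Proposition~\ref{dense}. Theorem~\ref{union} applies.
\end{proof}

\begin{Rem}
Going through the exponents of $P$ in increasing order is familiar from the
theory of Puiseux series. Oeljeklaus and Toma \cite[\S\S4--6]{OT} proceed
in this way to factor $\varphi$ and find its sequence of blow-ups. The
additional observation here is that each step can be carried out inside the
closed algebra $\A$, on one fixed domain.
\end{Rem}

\subsection{Higher dimensions}

The same method applies to the germs of \cite[\S3.3]{Battisti}. Let
$\zeta=(\zeta_1,\dots,\zeta_d)$, order multi-indices componentwise, and
consider
\[
\varphi(z,\zeta)=
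\bigl(\lambda\zeta^sz+P(\zeta),\ \zeta_1^{k_1},\dots,\zeta_d^{k_d}\bigr).
\]
Here $\lambda\neq0$, $k_i\geqslant2$, $s_i\geqslant1$, and
$P=\sum_{0\neq m\leqslant s}c_m\zeta^m$. Let $\Gamma$ be the group of maps
that multiply each $\zeta_i$ by a $k_i$-th root of unity. Battisti's
hypothesis is that, for every $\gamma\in\Gamma\setminus\{1\}$, the
polynomial $P-P\circ\gamma$ has a least exponent $m(\gamma)$. In other
words, it is $\zeta^{m(\gamma)}$ times a polynomial that does not vanish at
$0$. We do not need the $k_i$ to be coprime. Put
$U=\{|z|<r,\ 0<|\zeta_i|<r^2\text{ for all }i\}$, so that
$\varphi(U)\subset U$ for small $r$.

\begin{Prop}
For small $r$, the map $\varphi:U\to U$ is an open embedding, and the
direct limit of $U\xrightarrow{\varphi}U\xrightarrow{\varphi}\cdots$ is
Stein.
\end{Prop}

\begin{proof}
As in the classical theory of quasi-ordinary singularities \cite{Lipman},
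the $m(\gamma)$ are totally ordered. Indeed, if $m(\gamma)$ and
$m(\gamma')$ were incomparable, both would be minimal exponents of
$P\circ\gamma'-P\circ\gamma$. But this polynomial has the least exponent
$m(\gamma\gamma'^{-1})$.

For a subgroup $H\neq\{1\}$ of $\Gamma$, let $P_H$ be the sum of the terms
of $P$ that are not $H$-invariant. Its least exponent is
$m_H=\min_{\gamma\in H\setminus\{1\}}m(\gamma)$, so
\[
\lambda\zeta^sz+P_H=c_{m_H}\zeta^{m_H}u_H
\]
with $u_H$ a polynomial and $u_H(0)=1$. Put $k=k_1\cdots k_d$, and take $r$
so small that $|u_H^k-1|<1$ on $\overline U$ for all $H$.

Let $\A$ be the closure of $\varphi^*\Ho(U)$ in $\Ho(U)$. The $m\in\Z^d$
with $\zeta^m\in\A$ form a group containing $\prod k_i\Z$. By duality, they
are exactly the exponents of the monomials invariant under some subgroup
$H\subset\Gamma$. If $H\neq\{1\}$, then $P-P_H\in\A$, so
$\zeta^{m_H}u_H\in\A$. The binomial series gives $\zeta^{m_H}\in\A$ as
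before, although this monomial is not $H$-invariant. Hence $H=\{1\}$, and
$\A$ contains every $\zeta_i^{\pm1}$, and then $z$. So $\A=\Ho(U)$. In
particular $\varphi$ is injective on $U$, hence an open embedding, and
Theorem~\ref{union} applies.
\end{proof}

\section{Invariants}

We return to the surface $X$ and write $\chi_n=(z_n,\zeta_n)$. On $X_n$ we
have
\begin{equation}\label{transition}
\zeta_{n+1}=\zeta_n^k,\qquad
\frac{\partial}{\partial z_n}
=\lambda\zeta_n^s\,\frac{\partial}{\partial z_{n+1}}.
\end{equation}
The forms $k^{-n}d\zeta_n/\zeta_n$ thus glue to a holomorphic $1$-form
$\omega$ without zeros on $X$. Its kernel is the tangent bundle $T\F$ of a
foliation $\F$. The surface $S$ has index $1$ precisely when $k-1$ divides
$s$ \cite[\S4]{OT}.

The following criterion is proved in \cite[\S4]{Battisti} by means of group
cohomology. With the charts $\chi_n$, a count of winding numbers suffices.

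\begin{Prop}[Battisti]
The following conditions are equivalent:
\begin{enumerate}
\item[1.] $S$ has index $1$;
\item[2.] $T\F$ is holomorphically trivial;
\item[3.] $TX$ is holomorphically trivial.
\end{enumerate}
\end{Prop}

\begin{proof}
As in \cite{Battisti}, Theorem~\ref{main} and Cartan's Theorem~B show that
the sequence $0\to T\F\to TX\xrightarrow{\omega}\Ho\to0$ splits. Thus
$TX\cong T\F\oplus\Ho$ and $\det TX\cong T\F$, so conditions 2 and 3 are
equivalent.

If $s=(k-1)a$ with $a\in\Z$, then by \eqref{transition} the fields
$\lambda^n\zeta_n^a\,\partial/\partial z_n$ glue to a section of $T\F$
without zeros.

Conversely, write a section without zeros as
$h_n\,\partial/\partial z_n$ on $X_n$, so that
$h_{n+1}=\lambda\zeta_n^sh_n$ there. Let $d_n$ be the winding number of
$h_n$ along the positive generator of $\pi_1(X_n)\cong\Z$. The inclusion
$X_n\subset X_{n+1}$ acts on fundamental groups as multiplication by $k$,
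so $kd_{n+1}=d_n+s$. The integers $e_n=(k-1)d_n-s$ therefore satisfy
$e_n=ke_{n+1}$. Thus $e_0$ is divisible by every power of $k$. It must
vanish, and $s=(k-1)d_0$.
\end{proof}

\end{document}
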